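\documentclass{article}
\usepackage{amsmath}

\begin{document}

\title{\textbf{Snyder Coordinates in Background Fields:}\\
\textbf{Relativistic Particles, Two Time Physics}\\
\textbf{and Gravitodynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the gravitational, vector and scalar backgrounds in which a relativistic particle in $D\geq 3$ dimensions has phase space functions that obey Snyder's coordinate brackets and reduce to space-time coordinates on the mass shell. For a constant noncommutativity parameter they exist locally if and only if the metric is conformally flat and the field strength vanishes, whatever the mass and the scalar potential. For a parameter that varies over phase space we find an explicit normal form of the admissible backgrounds, which includes the Schwarzschild and Coulomb fields and excludes the Kerr field. In every admissible case a local scale transformation produces the brackets exactly. In two-time physics no restriction on the background arises.
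\end{abstract}

\section{Introduction}

The commutation relations of a particle's coordinates contain a surprising amount of information about the forces that can act on it. The best known example is Feynman's argument, published by Dyson [1], which obtains the Lorentz force law from commuting positions and their commutators with the velocities. It is natural to ask what is learned about the forces when the positions are made noncommutative.

The oldest Lorentz covariant proposal is that of Snyder [2], in which the commutator of two coordinates is a constant multiple of a Lorentz generator. The same relation holds in Yang's algebra [3] and in triply special relativity [4]. In the generalized Snyder spaces [5] the constant is replaced by a function of the momentum.

Snyder brackets have been found inside several ordinary constrained systems. They arise as Dirac brackets in two-time physics [6], as does their de Sitter extension [7], and they arise in reparametrization invariant particle models [8,9]. Chagas-Filho [10] obtained them by a local scale transformation of phase space that becomes the identity on the constraint surface. The dynamics is then untouched, and the noncommutativity resides in the way the coordinates are continued off the mass shell. A related point, that Snyder's discreteness need not survive the Hamiltonian constraint, is made in [11].

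The construction of [10], continued in [12], keeps the terms linear in the scale parameter and gives the brackets modulo the constraints. It is applied to the free massless particle, to flat two-time physics and to a massless particle in a gravitodynamic vector potential. It is also suggested in [10] that Snyder brackets may be hidden in the hydrogen atom, the oscillator, the de Sitter particle and motion in arbitrary potentials.

Exact canonical representations of the Snyder algebra are known [2,13], and recently such representations were given for its curved extensions [14]. These are kinematical results, in which no mass shell is involved. Background fields have been treated by postulating the Snyder brackets and deriving modified equations of motion, as in [15], or by placing the gauge field on phase space [14]. To our knowledge it has not been determined which ordinary interacting particles contain Snyder coordinates in the sense of [10].

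In this work we settle that question locally, in every dimension $D\geq 3$ and every signature. Our results are the following:

a) With a constant noncommutativity parameter $\theta$, Snyder coordinates exist if and only if the metric is conformally flat and the field strength is zero. The mass and the scalar potential are arbitrary, and the brackets hold exactly.

b) When $\theta$ may be any nonvanishing function on phase space, the admissible backgrounds are, on a dense open set, exactly those of the form (2.10) below. Spherically symmetric metrics and electric fields are of this form. The Kerr metric and fields with $\mathbf{E}\cdot\mathbf{B}\neq 0$ are not.

c) In two-time physics every background has an exact Snyder phase space.

d) The gravitodynamic brackets proposed in [10] violate the Jacobi identity. We give gauge invariant brackets that satisfy it and have the same coordinate bracket.

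The main content is the necessity in a) and b). Its proof allows every continuation of the coordinates off the mass shell, in every chart. It shows that whenever any continuation works, a scale transformation works too.

In section two we define the problem and construct the coordinates. Section three treats two-time physics. In section four we obtain the brackets of d), prove that the backgrounds of section two are the only ones, and apply the result to familiar fields. Section five contains concluding remarks.

\section{Relativistic Particles}

A spinless particle coupled to a metric $g$, a vector potential $A$ and a scalar $U$ is described by
\begin{equation}
S=\int d\tau \left(\tfrac12\lambda^{-1}g_{\mu\nu}\dot x^\mu\dot x^\nu+A_\mu\dot x^\mu-\tfrac12\lambda U\right). \tag{2.1}
\end{equation}
The fields are smooth and $D\geq 3$. A particle of mass $m$ has $U=m^2$. The Hamiltonian is $\lambda\phi$, and stability of the primary constraint $p_\lambda=0$ requires the vanishing of
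\begin{equation}
\phi=\tfrac12\left(g^{\mu\nu}\pi_\mu\pi_\nu+U\right),\qquad \pi_\mu=p_\mu-A_\mu. \tag{2.2}
\end{equation}
We use $\{x^\mu,p_\nu\}=\delta^\mu_\nu$, so that $\{\pi_\mu,\pi_\nu\}=F_{\mu\nu}$ with $F=dA$. The mass shell $\Sigma$ is the set where $\phi=0$ and $\pi\neq0$, and $\approx$ means equality on $\Sigma$. A gauge transformation of $A$ is a canonical shift of $p$. The shell is unchanged by the rescaling
\begin{equation}
(g,\,U,\,\phi)\rightarrow(g/\Omega,\ \Omega U,\ \Omega\phi), \tag{2.3}
\end{equation}
where $\Omega$ is any nonvanishing function on space-time.

Let $\eta$ be a constant nondegenerate metric. It is used for dot products and for moving indices, and we assume no relation between $\eta$ and $g$. Consider smooth functions $\tilde x^\mu$, $M^{\mu\nu}$ and $\theta$ on an open set of phase space that meets $\Sigma$, with $\theta$ nowhere zero. We call the $\tilde x^\mu$ \emph{Snyder-like coordinates} if, for some space-time chart $x^\mu$,
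\begin{align}
\tilde x^\mu&\approx x^\mu, \tag{2.4a}\\
\{\tilde x^\mu,\tilde x^\nu\}&=-\theta M^{\mu\nu}, \tag{2.4b}\\
\{M^{\mu\nu},\tilde x^\alpha\}&=\eta^{\mu\alpha}\tilde x^\nu-\eta^{\nu\alpha}\tilde x^\mu. \tag{2.4c}
\end{align}
If $\theta$ is constant we call them \emph{Snyder coordinates}. The algebras of [2,3,4] contain (2.4b,c) with constant $\theta$, and those of [5] contain them with variable $\theta$. Condition (2.4a) says that on shell the $\tilde x^\mu$ label the event where the particle is. Without it Darboux's theorem would make all backgrounds locally alike.

Suppose first that $F=0$ and that $g$ is conformally flat. After a gauge transformation and a rescaling there are coordinates $y^\mu$, vanishing at any chosen point, in which
\begin{equation}
\phi=\tfrac12\left(p\cdot p+U(y)\right). \tag{2.5}
\end{equation}
Take constants $\theta\neq0$ and $c\neq 0$ with $c>\theta U(0)$, and make the scale transformation
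\begin{equation}
\tilde x^\mu=fy^\mu,\qquad \tilde p_\mu=p_\mu/f,\qquad f=(c+\theta\,p\cdot p)^{1/2}. \tag{2.6}
\end{equation}
For $c=1$ this change of variables is known [13]. It is invertible, because $f^2=c/(1-\theta\,\tilde p\cdot\tilde p)$. From $\{y^\mu,f\}=\theta p^\mu/f$ we get
\begin{align}
\{\tilde p_\mu,\tilde p_\nu\}&=0, \tag{2.7a}\\
\{\tilde x^\mu,\tilde p_\nu\}&=\delta^\mu_\nu-\theta\tilde p^\mu\tilde p_\nu, \tag{2.7b}\\
\{\tilde x^\mu,\tilde x^\nu\}&=-\theta(\tilde x^\mu\tilde p^\nu-\tilde x^\nu\tilde p^\mu). \tag{2.7c}
\end{align}
The generator $M^{\mu\nu}$ equals $y^\mu p^\nu-y^\nu p^\mu$ and commutes with $f$, so (2.4c) holds. On the shell the momentum drops out of $\tilde x$:
\begin{equation}
\tilde x^\mu\approx x^\mu\equiv y^\mu\left(c-\theta U(y)\right)^{1/2}. \tag{2.8}
\end{equation}
The Jacobian of $y\mapsto x$ at the origin is a positive multiple of the identity, so $x$ is a chart there.

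We have therefore an exact Snyder phase space for every $U$. The free massless case of [10] is $U=0$, $c=\theta=1$. Massive particles in Minkowski, de Sitter, anti-de Sitter and Robertson-Walker spaces are included. So is nonrelativistic motion at fixed energy $E$ in any potential $V$, for which $\eta$ is Euclidean and $U=2m(V-E)$. In this sense the suggestion of [10] about the hydrogen atom and the other potential problems is correct.

A variable $\theta$ gives access to more backgrounds. In a chart $x$ put $\rho=x\cdot x$. Where $\rho\neq0$ define
\begin{equation}
s=\operatorname{sign}\rho,\qquad n=\frac{x}{|\rho|^{1/2}},\qquad \gamma=s\,dn\cdot dn=\frac{\eta}{\rho}-\left(\frac{d\rho}{2\rho}\right)^2. \tag{2.9}
\end{equation}
On the quadric $n\cdot n=s$ the metric $\gamma$ has constant curvature one. Consider the backgrounds
\begin{equation}
\begin{gathered}
g=\Omega\left(\gamma+\epsilon N(t,\rho)^2dt^2\right),\\
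A=\Phi(t,\rho)\,dt+d\chi,\qquad U=\Omega^{-1}\hat U(t,\rho).
\end{gathered}\tag{2.10}
\end{equation}
Here $\epsilon=\pm1$. The functions $\Omega$, $\chi$ and $t$ on space-time are arbitrary, except that $\Omega\neq0$ and $x^\mu\partial_\mu t\neq0$. The functions $N\neq0$, $\Phi$ and $\hat U$ of two variables are arbitrary, except that their $\rho$ derivatives do not all vanish at once.

Remove $\Omega$ and $\chi$. Use as coordinates $t$ and $D-1$ angles labelling $n$, with momenta $p_t$ and $p_i$. Then $\rho$ is a function of $t$ and $n$, and
\begin{equation}
\begin{gathered}
2\phi=L^2+\mathcal H(t,p_t,\rho),\\
L^2=\gamma^{ij}p_ip_j,\qquad \mathcal H=\epsilon N^{-2}(p_t-\Phi)^2+\hat U.
\end{gathered}\tag{2.11}
\end{equation}
The generators of rotations of $n$ at fixed $t$ are
\begin{equation}
M^{\mu\nu}=s\,(n^\mu\dot n^\nu-n^\nu\dot n^\mu),\qquad \dot n=\{n,\tfrac12L^2\}. \tag{2.12}
\end{equation}
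They obey the Lorentz algebra, transform $n$ as in (2.4c), and commute with $L^2$, $t$ and $p_t$.

Near a point of $\Sigma$ where $\partial_\rho\mathcal H\neq0$, the equation $L^2+\mathcal H(t,p_t,\tilde\rho)=0$ has a unique solution $\tilde\rho(L^2,t,p_t)$ close to $\rho$. By uniqueness $\tilde\rho\approx\rho$. We make the scale transformation
\begin{equation}
\tilde x^\mu=(\tilde\rho/\rho)^{1/2}x^\mu=Rn^\mu,\qquad R=(s\tilde\rho)^{1/2}. \tag{2.13}
\end{equation}
Condition (2.4a) is immediate, and (2.4c) holds because $R$ commutes with $M^{\mu\nu}$. Moreover
\begin{equation}
R\,\{n^\mu,R\}=s\theta\,\dot n^\mu,\qquad \theta\equiv\frac{\partial\tilde\rho}{\partial L^2}=-\frac{1}{\partial_\rho\mathcal H(t,p_t,\tilde\rho)}. \tag{2.14}
\end{equation}
Hence $\{\tilde x^\mu,\tilde x^\nu\}=R\{n^\mu,R\}n^\nu-R\{n^\nu,R\}n^\mu=-\theta M^{\mu\nu}$, which is (2.4b), with $\theta$ a Lorentz scalar.

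At each space-time point $\partial_\rho\mathcal H$ is a nonzero polynomial in $p_t$, so it is nonzero on a dense open part of $\Sigma$. The backgrounds (2.10) therefore have exact Snyder-like coordinates near a generic point of the shell. In section four we show that there are no others.

\section{Two-time Physics}

Background fields were introduced in two-time physics by Bars [16]. In $D+2$ dimensions the action is
\begin{equation}
S=\int d\tau\left(\dot X^MP_M-\lambda_1\phi_1-\lambda_2\phi_2-\lambda_3\phi_3\right), \tag{3.1}
\end{equation}
with
\begin{equation}
\phi_1=\tfrac12\left(G^{MN}\Pi_M\Pi_N+\mathcal U\right),\quad \phi_2=V^M\Pi_M,\quad \phi_3=\tfrac12G_{MN}V^MV^N, \tag{3.2}
\end{equation}
and $\Pi=P-\mathcal A$. The fields $G$, $V$, $\mathcal A$, $\mathcal U$ are restricted only by the Sp(2,R) algebra
\begin{equation}
\{\phi_1,\phi_2\}=-2\phi_1,\qquad\{\phi_1,\phi_3\}=-\phi_2,\qquad\{\phi_2,\phi_3\}=-2\phi_3. \tag{3.3}
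\end{equation}

The scale transformation used for the flat model in [10] is built from $\phi_1$, which carries the information about the background. It is better to use $\phi_2$, which can always be brought to its flat form. Near a point where $V\neq0$, take coordinates $(X_*,z^i)$ with $V=\partial/\partial X_*$, and set $X^M=e^{X_*}(1,z^i)$. Then $V=X^M\partial_M$. An integration along $V$ gives a gauge with $V^M\mathcal A_M=0$, and so $\phi_2=X^MP_M$.

We now apply Snyder's original representation [2]. With indices raised by a constant metric of signature $(D,2)$, put
\begin{equation}
\tilde X^M=X^M-\theta\phi_2P^M,\qquad\tilde P_M=P_M. \tag{3.4}
\end{equation}
Since $\{X^M,\phi_2\}=X^M$ and $\{\phi_2,P_M\}=P_M$, the terms of order $\theta^2$ cancel, and
\begin{align}
\{\tilde P_M,\tilde P_N\}&=0, \tag{3.5a}\\
\{\tilde X^M,\tilde P_N\}&=\delta^M_N-\theta\tilde P^M\tilde P_N, \tag{3.5b}\\
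\{\tilde X^M,\tilde X^N\}&=-\theta(\tilde X^M\tilde P^N-\tilde X^N\tilde P^M). \tag{3.5c}
\end{align}
On the constraint surface (3.4) is the identity. Thus every two-time background has, locally, an exact Snyder phase space with constant $\theta$.

Every particle (2.1) has such a description [16]. Explicitly, add coordinates $\kappa\neq0$ and $z$, and take
\begin{equation}
\begin{gathered}
G=2z\,d\kappa^2+2\kappa\,d\kappa\,dz+\kappa^2g,\\
V=\kappa\partial_\kappa,\qquad\mathcal A=A,\qquad\mathcal U=U/\kappa^2.
\end{gathered}\tag{3.6}
\end{equation}
The constraints are
\begin{equation}
\phi_1=\frac{p_\kappa p_z}{\kappa}-\frac{zp_z^2}{\kappa^2}+\frac{\phi}{\kappa^2},\qquad\phi_2=\kappa p_\kappa,\qquad\phi_3=\kappa^2z. \tag{3.7}
\end{equation}
They satisfy (3.3) and are equivalent to $p_\kappa=z=\phi=0$. In the coordinates
\[
(X^+,X^-,X^\mu)=\kappa\,(1,\ \tfrac12x\cdot x-z,\ x^\mu),\qquad \eta_{+-}=-1,
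\]
we have $\phi_2=X\cdot P$ and $\phi_3=\frac12X\cdot X$, so (3.4) applies directly. The Snyder variables are here homogeneous coordinates of the event, and their overall scale is pure gauge. For the $D$ coordinates of the event itself the situation is very different, as we now show.

\section{Gravitodynamics}

We begin with the gravitodynamic model of [10], which is (2.1) with $g=\eta$ and $U=0$. The brackets (4.21) of that paper treat $A_\mu$ as an independent variable. In its Euclidean notation they include
\begin{gather*}
\{x_\mu,p_\nu\}=\delta_{\mu\nu}-\pi_\mu p_\nu,\qquad\{A_\alpha,x_\mu\}=\pi_\mu A_\alpha,\\
\{A_\alpha,p_\nu\}=-p_\nu A_\alpha,\qquad\{p_\mu,p_\nu\}=\{A_\mu,A_\nu\}=0.
\end{gather*}
These give
\begin{equation}
\{\{A_\alpha,x_\mu\},p_\nu\}+\text{cyclic}=-A_\alpha(\delta_{\mu\nu}+\pi_\mu p_\nu), \tag{4.1}
\end{equation}
so the Jacobi identity fails wherever $A\neq0$.

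Consistent brackets follow from the gauge invariant scale transformation
\begin{equation}
\tilde x=fx,\qquad\tilde\pi=\pi/f,\qquad f=(1+2\theta\phi)^{1/2}=(1-\theta\,\tilde\pi\cdot\tilde\pi)^{-1/2}, \tag{4.2}
\end{equation}
with constant $\theta$. Write $\mathcal F=F(x)/f^2$ and $w_\mu=\mathcal F_{\mu\nu}\tilde\pi^\nu$. From $\{x^\mu,f\}=\theta\tilde\pi^\mu$ and $\{\pi_\mu,f\}=\theta f^2w_\mu$ we find
\begin{align}
\{\tilde\pi_\mu,\tilde\pi_\nu\}&=\mathcal F_{\mu\nu}+\theta(\tilde\pi_\mu w_\nu-\tilde\pi_\nu w_\mu), \tag{4.3a}\\
\{\tilde x^\mu,\tilde\pi_\nu\}&=\delta^\mu_\nu-\theta\tilde\pi^\mu\tilde\pi_\nu-\theta\tilde x^\mu w_\nu, \tag{4.3b}\\
\{\tilde x^\mu,\tilde x^\nu\}&=-\theta M^{\mu\nu},\qquad M^{\mu\nu}=\tilde x^\mu\tilde\pi^\nu-\tilde x^\nu\tilde\pi^\mu. \tag{4.3c}
\end{align}
These are the canonical brackets in new variables, so they satisfy the Jacobi identity, and (4.3c) is the coordinate bracket proposed in [10]. However,
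\begin{equation}
\{M^{\mu\nu},\tilde x^\alpha\}=\eta^{\mu\alpha}\tilde x^\nu-\eta^{\nu\alpha}\tilde x^\mu+\theta\tilde x^\alpha(\tilde x^\mu w^\nu-\tilde x^\nu w^\mu). \tag{4.4}
\end{equation}
The torque of the Lorentz force spoils (2.4c).

To see whether some other choice can avoid this, we return to a general background $(g,A,U)$. We assume (2.4a), and we assume (2.4b,c) \emph{only on} $\Sigma$. For the moment $\theta$ is any nonvanishing function. A dot will denote the bracket with $\phi$, and $v=\dot x=g^{-1}\pi$. The part $\Sigma_x$ of the shell above a point $x$ is the quadric $g(v,v)+U=0$, $v\neq0$. We write $(x\wedge v)^{\mu\nu}=x^\mu v^\nu-x^\nu v^\mu$, and $a^\sharp=\eta^{-1}a$ for a covector $a$.

One elementary fact will be used repeatedly:
\begin{quote}
\emph{(Q) If a polynomial in $v$ of degree at most two has a degenerate quadratic part and vanishes on a nonempty open subset of $\Sigma_x$, then it is zero.}
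\end{quote}
To prove it, choose a $g$-orthonormal frame with $v^1\neq0$ at a point of that subset. The quadric reads $(v^1)^2=Q(v')$, where the remaining components $v'$ range over an open set. After subtracting a multiple of $g(v,v)+U$, the polynomial becomes $v^1q_1(v')+q_2(v')$, so $Qq_1^2=q_2^2$ identically. The quadratic part of $Q$ has rank $D-1\geq2$, so $Q$ is not a square and $q_1=q_2=0$. The polynomial is thus a multiple of $g(v,v)+U$, and degeneracy forces the multiple to be zero.

Since $d\phi\neq0$ on $\Sigma$, condition (2.4a) means that $\tilde x=x+\phi u$ for a smooth vector $u$. Then (2.4b) gives
\begin{equation}
\theta M\approx u\wedge v. \tag{4.5}
\end{equation}
For a constant covector $a$ let $Z_a=\{\,\cdot\,,a_\mu\tilde x^\mu\}$. On $\Sigma$,
\begin{equation}
Z_a=-\partial_a+a(u)\frac{d}{d\tau},\qquad\partial_a\equiv a_\mu\frac{\partial}{\partial p_\mu}, \tag{4.6}
\end{equation}
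and (2.4c) reads
\begin{equation}
Z_aM\approx-x\wedge a^\sharp. \tag{4.7}
\end{equation}
As $Z_a\phi\approx-a(v)$, the vector $Z_a$ is tangent to $\Sigma$ at every point where $a(v)=0$. At such a point it may be applied to identities that hold only on $\Sigma$.

We work near a point of $\Sigma$ where
\begin{equation}
\rho\neq0,\qquad x\cdot v\neq0,\qquad\rho\,v\cdot v-(x\cdot v)^2\neq0,\qquad M\neq0. \tag{4.8}
\end{equation}
Such points form a dense open set. For the second and third conditions this follows from (Q). If $M$ vanished on an open part of $\Sigma$, then (4.7) would give $x\wedge a^\sharp=0$ for a $(D-1)$ dimensional space of covectors $a$, which is impossible for $x\neq0$. The projection of $\Sigma$ to space-time is a submersion, so these points lie above a dense open subset of the region under study. Note that the third condition implies $x\wedge v\neq0$.

Let $W$ be the space of covectors that annihilate $x$. The form $\eta^{-1}$ is nondegenerate on $W$, because $\rho\neq0$. Our first aim is to show that, for a nonvanishing function $\sigma$ of $x$ alone,
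\begin{equation}
M\approx\sigma\,x\wedge v,\qquad\sigma g^{-1}=\eta^{-1}\ \text{ on }W. \tag{4.9}
\end{equation}

Suppose that $x\wedge M\approx0$ has been established. By (4.5), $M$ is a nonzero simple bivector whose plane contains $v$. That plane also contains $x$, so $M\approx\sigma x\wedge v$ with $\sigma$ a nonvanishing function on $\Sigma$, and $u$ lies in the span of $x$ and $v$. Let $W_v$ be the hyperplane of $W$ formed by the covectors that also annihilate $v$. For $a$ in $W_v$ we have $Z_a=-\partial_a$, and (4.7) becomes
\[
x\wedge\left(\sigma g^{-1}a-a^\sharp+(\partial_a\sigma)v\right)=0.
\]
The vector in parentheses is parallel to $x$. Contracting it with a second element of $W_v$ gives
\begin{equation}
\sigma g^{-1}=\eta^{-1}\ \text{ on }W_v. \tag{4.10}
\end{equation}

Consider now $D\geq4$. By (4.5) we have $M\wedge M\approx0$. Applying $Z_a$ gives $a^\sharp\wedge x\wedge M=0$ whenever $a(v)=0$. These $a^\sharp$ fill the hyperplane $\eta$-orthogonal to $v$. If $x\wedge M$ were nonzero, this hyperplane, of dimension at least three, would lie in the three dimensional span of $x$, $u$, $v$. It would then equal that span and contain $x$, contrary to $x\cdot v\neq0$. Hence $x\wedge M\approx0$, and (4.10) holds.

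The form $\sigma g^{-1}-\eta^{-1}$ on $W$ vanishes on a hyperplane, so its rank is at most two. Since $\dim W\geq3$, its determinant is zero. That determinant is a polynomial in $\sigma$ which is nonzero at $\sigma=0$. Therefore $\sigma$ takes finitely many values on $\Sigma_x$ and is locally constant there. By (Q) an open part of $\Sigma_x$ is not contained in finitely many two-planes, so $W_v$ takes infinitely many positions. A nonzero quadratic form vanishes on at most two hyperplanes. This proves (4.9) for $D\geq4$.

For $D=3$ we use the dual covector $J_\mu=\frac12\varepsilon_{\mu\nu\alpha}M^{\nu\alpha}$, where $\varepsilon$ is the permutation symbol. It annihilates $u$ and $v$, so the vector field $J_\mu\partial/\partial p_\mu$ is tangent to $\Sigma_x$. By (4.6) and (4.7), along its integral curves
\[
\frac{d\pi}{d\ell}=J,\qquad\frac{dJ}{d\ell}=TJ,\qquad(TJ)_\mu=\varepsilon_{\mu\nu\alpha}x^\nu J^\alpha.
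\]
The constant matrix $T$ is $\eta$-antisymmetric, and its kernel is spanned by $x_\mu$. On $W$ it has eigenvalues $\pm\omega\neq0$, real or imaginary, with $\eta$-null eigenvectors $e_\pm$. Decompose the initial value as $J=J_0+J_++J_-$ along $x_\mu$, $e_+$, $e_-$. Then, for a constant covector $\pi_*$,
\begin{equation}
\pi(\ell)=\pi_*+\ell J_0+\omega^{-1}\left(e^{\omega\ell}J_+-e^{-\omega\ell}J_-\right). \tag{4.11}
\end{equation}
This curve satisfies $\phi=0$ on an interval. The coefficients of $\ell^2$, $\ell e^{\pm\omega\ell}$ and $e^{\pm2\omega\ell}$ in that equation give
\[
g^{-1}(J_0,J_0)=g^{-1}(J_0,J_\pm)=g^{-1}(J_\pm,J_\pm)=0.
\]
The product $e_+(v)e_-(v)$ is a nonzero multiple of $\rho\,v\cdot v-(x\cdot v)^2$. So by (4.8) none of $x_\mu$, $e_+$, $e_-$ annihilates $v$. Since $J(v)=0$, at least two of the three components of $J$ are nonzero.

If $J_0\neq0$, then $J_0$ and one of $J_\pm$ span a totally $g$-null complex plane, which cannot exist in three dimensions. Thus $J_0=0$, which says that $x\wedge M=0$, and both $J_\pm$ are nonzero and $g$-null. On the plane $W$ the form $g^{-1}$ then vanishes on the two null directions of $\eta^{-1}$, so it is a multiple of $\eta^{-1}$. Equation (4.10) on the covector $J$, for which $J\cdot J=2J_+\cdot J_-\neq0$, identifies the multiple as $1/\sigma$. This proves (4.9) for $D=3$.

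We now make the rescaling (2.3) with $\Omega=\sigma\rho$. It does not affect $\tilde x$, $M$ or $\theta$, and we keep the names $g$, $U$, $u$, $v$ for the rescaled quantities. Now $\sigma=1/\rho$, and $g^{-1}=\rho\eta^{-1}$ on $W$.

It follows that $g(x,x)\neq0$, since otherwise $g(x,\cdot)$ would be a nonzero element of $W$ orthogonal to all of $W$. Let $\epsilon$ be the sign of $g(x,x)$ and let $\zeta=g(x,\cdot)/|g(x,x)|^{1/2}$. Both $g-\epsilon\zeta^2$ and $\gamma$ have kernel $x$. On the quotient by $x$, whose dual is $W$, they are the inverses of $g^{-1}|_W$ and $\rho\eta^{-1}|_W$. They are therefore equal:
\begin{equation}
g=\gamma+\epsilon\zeta^2,\qquad M\approx\frac{x\wedge v}{\rho}=s\,n\wedge\dot n. \tag{4.12}
\end{equation}

We have not yet used the covectors with $a(v)=0$ and $a(x)\neq0$. For these (4.5) gives $a(u)=\theta a(x)/\rho$, and (4.7) reads
\[
-\rho^{-1}x\wedge g^{-1}a+\rho^{-1}\theta\,a(x)\dot M=-x\wedge a^\sharp.
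\]
Write $a=a_0+\zeta\,a(x)/\zeta(x)$ with $a_0$ in $W$. The vectors $g^{-1}\zeta$ and $g^{-1}a_0-\rho a_0^\sharp$ are both parallel to $x$. So $a_0$ cancels, and we are left with
\begin{equation}
\theta\dot M\approx-\frac{\rho}{\zeta(x)}\,x\wedge\zeta^\sharp. \tag{4.13}
\end{equation}
The brackets have determined the torque on the particle.

Let $h$ be any vector with $\zeta(h)=0$, and put
\[
e=dn(h)=|\rho|^{-1/2}\left(h-\frac{d\rho(h)}{2\rho}\,x\right).
\]
Then $n\cdot e=0$ and $\zeta(e)=-\zeta(x)\,d\rho(h)/(2\rho|\rho|^{1/2})$. Contracting (4.13) with $n_\mu e_\nu$, and using $\dot M\approx s\,n\wedge\ddot n$, we obtain
\begin{equation}
s\,\ddot n\cdot e\approx\frac{d\rho(h)}{2\theta}. \tag{4.14}
\end{equation}
On the other hand, the flow of $\phi$ solves the Euler-Lagrange equations of
\[
\tfrac12s\,\dot n\cdot\dot n+\tfrac12\epsilon\,\zeta(v)^2+A(v)-\tfrac12U.
\]
Their component along $h$ is
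\begin{equation}
s\,\ddot n\cdot e+\epsilon\,\zeta(v)\,d\zeta(v,h)+F(v,h)+\tfrac12dU(h)=0, \tag{4.15}
\end{equation}
where $F(v,h)=F_{\mu\nu}v^\mu h^\nu$, and likewise for $d\zeta$. Comparing the two equations, we find for every $h$ with $\zeta(h)=0$
\begin{equation}
\epsilon\,\zeta(v)\,d\zeta(v,h)+F(v,h)+\tfrac12dU(h)+\frac{d\rho(h)}{2\theta}\approx0. \tag{4.16}
\end{equation}

Let $\theta$ be constant. The left side of (4.16) is a polynomial in $v$ whose quadratic part has rank at most two, so it is zero by (Q). Hence $d\zeta(\cdot,h)$, $F(\cdot,h)$ and $d(U+\rho/\theta)(h)$ all vanish. A two-form whose kernel contains a hyperplane is zero. So locally $\zeta=dt$ and
\begin{equation}
F=0,\qquad g=\gamma+\epsilon\,dt^2,\qquad U=b(t)-\rho/\theta \tag{4.17}
\end{equation}
for some function $b$. The product of a space of constant curvature with a line is locally conformally flat. Thus $F$ and the Weyl tensor, or the Cotton tensor if $D=3$, vanish on a dense set. By continuity they vanish in the whole region. The Weyl-Schouten theorem [17], which says that the vanishing of this tensor is equivalent to local conformal flatness, completes the argument.

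Let $\theta$ now be arbitrary, and consider first a point where $d\rho\wedge\zeta\neq0$. If $\zeta(h)=d\rho(h)=0$, then $\theta$ drops out of (4.16) and (Q) applies again. It shows that $d\zeta$ and $F$ are multiples of $d\rho\wedge\zeta$, and that $dU$ is a combination of $d\rho$ and $\zeta$.

In particular $\zeta\wedge d\zeta=0$, so $\zeta=N\,dt$ by the Frobenius theorem, and $x^\mu\partial_\mu t\neq0$. Then $dN\wedge dt$ is a multiple of $d\rho\wedge dt$, so $N$, like $U$, is a function of $t$ and $\rho$. Since $dF=0$, the coefficient of $d\rho\wedge dt$ in $F$ is also such a function, and therefore $F=d(\Phi(t,\rho)\,dt)$. For $h$ with $d\rho(h)=1$, equation (4.16) becomes
\[
\theta^{-1}\approx2\epsilon N\,\partial_\rho N\,\dot t^{\,2}+2\,\partial_\rho\Phi\,\dot t-\partial_\rho U=-\partial_\rho\mathcal H.
\]
This agrees with (2.14) and shows that the three $\rho$ derivatives are not all zero. Undoing the rescaling, we have exactly (2.10).

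It remains to consider an open set on which $d\rho\wedge\zeta=0$. There the last term of (4.16) is absent for every $h$. So $F=0$, $\zeta=dt$, $\rho=\rho_0(t)$ and $U=U_0(t)$. This is again (2.10), with $N=1$, $\Phi=0$ and $\hat U=U_0(t)+\rho_0(t)-\rho$. The two cases together cover a dense open set.

Combining this with section two, we have proved the following for $D\geq3$.
\begin{quote}
\emph{(i) If Snyder coordinates exist, even with (2.4b,c) valid only on shell, then $F=0$ and $g$ is locally conformally flat in the space-time region they cover. Conversely, if these two conditions hold near a point, then for every $U$ and every constant $\theta\neq0$ there is an exact Snyder phase space (2.7), satisfying (2.4a), over a neighbourhood of that point.}

\emph{(ii) If Snyder-like coordinates reducing to a chart $x$ exist, even with (2.4b,c) valid only on shell, then the background has the form (2.10) in that chart near each point of a dense open subset of the region they cover. Conversely, in a background (2.10) the scale transformation (2.13) gives exact Snyder-like coordinates near each point of a dense open subset of $\Sigma$.}
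\end{quote}

By (i), the torque term in (4.4) cannot be removed at constant $\theta$ by any other choice of coordinates, unless the gravitodynamic field vanishes. Also by (i), the only Einstein metrics with Snyder coordinates are those of constant curvature.

Statement (i) extends to a particle with a Yang-Mills charge $q$, moving on a nonzero coadjoint orbit of a compact simple group. Equation (4.6) is unchanged, and the argument leading to (4.9) is made at fixed $q$. That equation shows that $\sigma$ does not depend on $q$. Equation (4.15) becomes Wong's equation [18], with $q_iF^i$ in place of $F$. So $q_iF^i=0$ on an open part of the orbit. Such a part spans the dual of the Lie algebra, and hence $F^i=0$. Conversely, a flat connection is locally pure gauge.

Statement (ii) is considerably more permissive. Take a spherically symmetric Lorentzian metric $g=r^2(g_2+g_S)$, where $g_S$ is the unit sphere metric and $g_2$, $r$, $A$, $U$ live on the time-radius plane. In Gaussian normal coordinates centred at any point, $g_2=-dz^2+\hat N(t,z)^2dt^2$, and so
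\begin{equation}
g=r^2\cos^2\!z\left(\gamma+\frac{\hat N^2}{\cos^2z}\,dt^2\right),\qquad\gamma=\frac{-dz^2+g_S}{\cos^2z}. \tag{4.18}
\end{equation}
This $\gamma$ is the unit de Sitter metric, which is (2.9) with $s=1$ and $\eta$ the Minkowski metric. A gauge transformation brings $A$ to the form $\Phi(t,z)\,dt$. With $\rho=1+t+z$, the functions $x=\rho^{1/2}n$ form a chart, and $N$, $\Phi$, $\hat U$ depend only on $t$ and $\rho$. We thus have (2.10) wherever their $\rho$ derivatives are not all zero. On an open set where all three vanish, (i) applies instead.

Hence particles of any mass in the Schwarzschild and Reissner-Nordstr\"om fields, and charged particles in the Coulomb field, have exact Snyder-like coordinates near generic points of the shell. In none of these cases can $\theta$ be constant.

In four dimensions (ii) also gives two obstructions that hold for every $\theta$. First, (2.10) implies $F\wedge F=0$. In gravitodynamic language, $\mathbf E_g\cdot\mathbf B_g$ must vanish.

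Second, the slices of constant $t$ are totally geodesic for $\gamma+\epsilon N^2dt^2$. By the Codazzi equation, every orthonormal component of its Riemann tensor with exactly one index normal to the slices is zero. Each term of the Pontryagin density $\varepsilon^{abcd}R_{abef}R_{cd}{}^{ef}$ contains such a component, so this density vanishes. Its vanishing is a conformally invariant condition, and therefore holds for $g$. For the Kerr metric with mass $m_0$ and rotation parameter $a_0$, the density is a nonzero multiple of $m_0^2\,\mathrm{Im}\,(r-ia_0\cos\vartheta)^{-6}$ in Boyer-Lindquist coordinates [19]. When $m_0a_0\neq0$ it vanishes on no open set. No region of the Kerr space-time admits Snyder-like coordinates.

\section{Concluding remarks}

The scale transformation introduced in [10] turns out to be a complete tool: at generic points, if Snyder-like coordinates can be hidden in the mass shell in any way, they can be obtained by rescaling a chart. The existence of such coordinates is a geometrical property of the background. A constant parameter characterizes conformal flatness together with zero field strength. A variable parameter accommodates spherical gravitational and electric fields, but not the gravitomagnetism of a rotating black hole. The extra gauge symmetry of two-time physics removes all these restrictions, because the noncommuting variables are then homogeneous coordinates.

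The mechanism is that the brackets prescribe the torque (4.13). When the torque vanishes, the orbits lie in two-planes through the origin of the chart. In this special case our result is a relative of the classical theory of the subprojective spaces of Kagan and Rachevsky, whose geodesics have that property [20].

The results are classical and local, and the case $D=2$ has not been treated. The variable parameter (2.14) is a Lorentz scalar, but we have not shown that it is a function of a commuting momentum, as it is in [5]. For those more special algebras (2.10) is a necessary condition. Finally, the obstructions concern the ordinary dynamics (2.1). They do not exclude models such as [15], where Snyder brackets are postulated and the motion changes. They show that, in a field such as Kerr's, no such model with the same phase space dimension can be the ordinary particle in other variables while its coordinates continue to label space-time events on shell.

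\end{document}
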